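\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hyper}{\mathfrak{h}^2}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Geo}{\mathcal{G}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Se}{\mathcal{S}^{\mathrm e}}
\newcommand{\geo}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\supp}{supp}
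\DeclareMathOperator{\var}{var}

\title[Continuous Stability and Arbitrary Measured Laminations]{Continuous Stability Conditions of Type $\mathbb{A}$ and Arbitrary Measured Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a continuous quiver of type $\mathbb{A}$ with finitely many sinks and sources, Igusa and Rock matched the stability conditions satisfying their four point condition with the measured laminations of the hyperbolic plane that have finite mass and maximal support. We remove the restrictions on the quiver, on the mass, and on the support. For every continuous quiver of type $\mathbb{A}$, the stability conditions given by semicontinuous red-blue function pairs are in bijection with all measured laminations in the sense of Thurston. Bounded variation corresponds to finite mass, and the four point condition corresponds to maximal support. As applications, we describe universal Teichm\"uller space and the measured laminations of the annulus and of the punctured disk by stability conditions.
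\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{History}
Igusa and Todorov showed that compatibility in the continuous cluster category is modeled by noncrossing geodesics in the hyperbolic plane $\hyper$ \cite{IT15}. Continuous quivers of type $\mathbb{A}$, with any discrete set of sinks and sources, were defined by Igusa, Rock, and Todorov \cite{IRT}. Igusa and Rock \cite{IR} carried King's stability conditions \cite{K} over to these quivers, using pairs of functions of bounded variation. Their main theorem \cite[Corollary 4.13]{IR} is a bijection between stability conditions and measured laminations, under three restrictions.
\begin{itemize}
\item The quiver has finitely many sinks and sources.
\item The stability condition satisfies the four point condition, and the lamination is maximal.
\item The measure has finite total mass.
\end{itemize}
The second restriction excludes a single weighted geodesic. The third excludes the lift of every nonzero measured lamination on a closed hyperbolic surface. Igusa and Rock ask what happens for other surfaces, and in particular for the punctured disk, whose unmeasured laminations appear in \cite{ITD}.

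Laminations have also been coded by functions in probability theory: by continuous functions in \cite{LP,CL} and by c\`adl\`ag functions in \cite{Ko}. Duquesne \cite{D} codes compact real trees by functions with one-sided limits, and relates finite length to bounded variation. Juillet's excursion coupling \cite{J} builds a finite measure on noncrossing arches from the level sets of a function of bounded variation. These are the closest earlier results we know for the straight orientation. Their functions are real valued and have one-sided limits, and a general measured lamination cannot be coded by such a function (Remark~\ref{rmk:examples}). For surfaces of finite type, the counterpart of our main theorem is the parametrization of laminations by shear coordinates; see \cite{FG}.

\subsection*{Contributions and Organization}
We remove all three restrictions. Section~\ref{sec:finite} previews the argument for finitely many geodesics. In Section~\ref{sec:stability} we define the set $\Se(Q)$ of extended stability conditions, by replacing bounded variation with semicontinuity and allowing infinite values. It contains the set $\mathcal{S}(Q)$ of stability conditions of bounded variation. Our conventions at a real sink differ slightly from those of \cite{IR}; Remark~\ref{rmk:compare} explains how and why.

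In Section~\ref{sec:laminations} we attach to each $\sigma\in\Se(Q)$ a measure $\mu_\sigma$ on the space of geodesics. Let $\ML$ be the set of all locally finite measures on this space whose support consists of pairwise noncrossing geodesics, called leaves.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $Q$ be a continuous quiver of type $\mathbb{A}$, possibly with infinitely many sinks and sources.
\begin{itemize}
\item The map $\sigma\mapsto\mu_\sigma$ is a bijection $\Se(Q)\to\ML$.
\item An admissible indecomposable module is $\sigma$-semistable if and only if its geodesic crosses no leaf of $\mu_\sigma$.
\end{itemize}
\end{introthm}

The bijection and its inverse are given by the explicit formulas \eqref{eq:mu} and \eqref{eq:inverse}. The proof treats all orientations at once and does not use the bijection of \cite{IR}. We then show that the two hypotheses on $\sigma$ in \cite{IR} control two separate properties of $\mu_\sigma$.

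\begin{introthm}[Theorems~\ref{thm:mass} and~\ref{thm:fpc}]\label{thm:B}
Let $Q$ be as above and let $\sigma\in\Se(Q)$.
\begin{itemize}
\item The measure $\mu_\sigma$ is finite if and only if $\sigma\in\mathcal{S}(Q)$.
\item The support of $\mu_\sigma$ is a maximal lamination if and only if $\sigma$ satisfies the four point condition.
\end{itemize}
\end{introthm}

Imposing both conditions, for a quiver with finitely many sinks and sources, recovers the theorem of Igusa and Rock. Their tilting bijections also extend to all quivers and all stability conditions (Corollary~\ref{cor:tilting}).

Section~\ref{sec:applications} gives two applications that require infinite mass. The first is a max-plus analogue of the Beurling--Ahlfors quasisymmetry condition.

\begin{introthm}[Theorem~\ref{thm:bounded} and Corollary~\ref{cor:teich}]
Let $Q$ have the straight descending orientation, and let $\sigma\in\Se(Q)$ have red function $R$. The Thurston norm of $\mu_\sigma$ is comparable, with universal constants, to
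\[
\|\sigma\|=\sup_{x\in\RR,\ t>0}\Big|\max_{[x,x+t]}R-\max_{[x-t,x]}R\Big|.
\]
Hence earthquakes give a bijection from $\{\sigma:\|\sigma\|<\infty\}$ to universal Teichm\"uller space.
\end{introthm}

\begin{introthm}[Theorems~\ref{thm:annulus} and~\ref{thm:punctured}]
The extended stability conditions of a continuous quiver on the circle are in bijection with
\begin{itemize}
\item the measured laminations of a hyperbolic annulus, if the quiver has a sink;
\item the tagged measured laminations of the punctured disk, if the quiver is cyclically oriented.
\end{itemize}
\end{introthm}

The oriented $n$-cycle is mutation equivalent to $\mathbb{D}_n$. The last statement therefore answers the question of \cite{IR} about the punctured disk for the cyclic form of type $\mathbb{D}$. We do not treat the forked form.

\section{The Finite Case}\label{sec:finite}

This section is motivation and is not used later. Take finitely many noncrossing geodesics $\geo{a_i}{b_i}$ in the upper half-plane, with real endpoints $a_i<b_i$ and weights $w_i>0$. The red function of \cite{IR} is
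\[
R=-\sum_i w_i\one_{(a_i,b_i)}.
\]
For example, give $\geo03$, $\geo01$, $\geo12$ the weights $1,2,1$. Then
\[
\{R<h\}=\begin{cases}(0,3)&-1<h\le0\\ (0,1)\cup(1,2)&-2<h\le-1\\ (0,1)&-3<h\le-2.\end{cases}
\]
Each weight is the length of the set of heights at which the corresponding interval is a component. This is the rule for generic decompositions in \cite[Section 1.2]{IR}. It works here although the four point condition fails.

Two observations lead from this case to arbitrary measures. First, $R$ matters only up to a constant, so we may subtract a different constant from each summand to improve convergence. Second, since the geodesics do not cross, all the summands attain their maximum over a given compact interval at a common point. So taking this maximum commutes with summation. The maximum stays finite in the limit, even if $R$ becomes $-\infty$ almost everywhere.

\section{Extended Stability Conditions}\label{sec:stability}

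\subsection{Continuous quivers and geodesics}

\begin{definition}[see \cite{IRT,IR}]
A \textbf{continuous quiver $Q$ of type $\mathbb{A}$} is given by a set $S\subset\RR$ with no accumulation point in $\RR$ and a coloring of the components of $\RR\setminus S$, alternately \textbf{red} and \textbf{blue}. Arrows point left on red components and right on blue components. A point of $S$ is a \textbf{sink} if the component on its left is blue, and a \textbf{source} otherwise. Points of $\RR\setminus S$ are \textbf{ordinary}.

If there is a first component, then $-\infty$ is a sink when it is red and a source when it is blue. If there is a last component, then $+\infty$ is a sink when it is blue and a source when it is red. An end at which $S$ accumulates is neither.
\end{definition}

\begin{notation}
Let $X$ be $\RR$ with each real sink $s$ replaced by a blue point $s_-$ followed by a red point $s_+$. Sources have no color. We give $X$ the order topology, so its closed bounded intervals are compact. Interval notation refers to subsets of $X$. A \textbf{piece} is a maximal interval of $X$ that is entirely red or entirely blue. Every red piece ends on the right at a source, possibly $+\infty$. Every blue piece ends on the left at a source, possibly $-\infty$.

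Let $\Qh$ be $X\cup\{\pm\infty\}$ with all sources removed. When they belong to $\Qh$, we color $-\infty$ red and $+\infty$ blue.
\end{notation}

For $a<b$ in $\Qh$, let $M_{ab}$ be the interval module with endpoints $a,b$ whose support contains its left endpoint exactly when $a$ is blue, and its right endpoint exactly when $b$ is red. We call these indecomposable modules \textbf{admissible}. For finite $S$ they are the indecomposable representable modules \cite[Proposition 2.18]{IR}. For infinite $S$ they include modules that reach an end at which $S$ accumulates.

List the red points of $\Qh$ in increasing order and then the blue points in decreasing order. Each of the two lists is empty or order isomorphic to $[0,1)$, so their concatenation is isomorphic to $[0,1)$. We fix any such isomorphism and compose it with $t\mapsto e^{2\pi it}$. This identifies $\Qh$ with $\partial\hyper$. The identification is a homeomorphism from each piece onto an arc, so it is a Borel isomorphism.

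Let $\Geo$ be the space of geodesics in $\hyper$, with the topology coming from the circle. Write $\geo ab$ for the geodesic with endpoints $a<b$ in $\Qh$. Then $M_{ab}\mapsto\geo ab$ is a bijection from the admissible modules to $\Geo$. The \textbf{sides} of $\ell=\geo ab$ are the two open arcs of $\partial\hyper\setminus\{a,b\}$. By the choice of circular order they are
\begin{equation}\label{eq:sides}
\begin{aligned}
D_\ell&=\{\text{red }x\in(a,b)\}\cup\{x<a,\text{ if $a$ is blue}\}\cup\{x>b,\text{ if $b$ is blue}\},\\
U_\ell&=\{\text{blue }x\in(a,b)\}\cup\{x<a,\text{ if $a$ is red}\}\cup\{x>b,\text{ if $b$ is red}\}.
\end{aligned}
\end{equation}
A subset of $\Geo$ is relatively compact if and only if the lengths of both sides of its members are bounded away from $0$. A geodesic \textbf{crosses} $\ell$ if it has an endpoint in each side. This is an open condition on the pair. Formula \eqref{eq:sides} gives the following criterion.

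\begin{lemma}\label{lem:cross}
Let $a\le c$. Then $\geo ab$ and $\geo cd$ cross if and only if either
\begin{enumerate}
\item $a<c<b<d$ and $b,c$ have the same color, or
\item $a<c<d<b$ and $c,d$ have different colors.\qed
\end{enumerate}
\end{lemma}

For finite $S$, noncrossing is therefore the $\mathbf N_\pi$-compatibility of \cite[Lemma 2.22 and Definition 2.23]{IR}.

\subsection{Extended red-blue function pairs}

\begin{definition}\label{def:pair}
An \textbf{extended red-blue function pair}, or \textbf{pair} for short, consists of functions $R:X\to[-\infty,\infty)$ and $B:X\to(-\infty,\infty]$ with the following properties.
\begin{enumerate}
\item[(P1)] $R$ is upper semicontinuous, $B$ is lower semicontinuous, and $R\le B$.
\item[(P2)] $R$ is constant on each interval with no red points, and $B$ is constant on each interval with no blue points.
\item[(P3)] At each real sink $s$, we have $R(s_-)\le R(s_+)$ and $B(s_-)\le B(s_+)$.
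\item[(P4)] At each real source $s$, we have $R(s)=\limsup_{x\uparrow s}R(x)$ and $B(s)=\liminf_{x\downarrow s}B(x)$. At an infinite source, $\limsup R=\liminf B$.
\item[(P5)] $R$ is finite on a dense subset of each red piece, and $B$ is finite on a dense subset of each blue piece.
\end{enumerate}
An \textbf{extended stability condition} is a pair up to adding one real constant to both functions. They form the set $\Se(Q)$. We write $\mathcal S(Q)$ for the subset on which $R$ and $B$ are real valued and of bounded variation.
\end{definition}

\begin{definition}\label{def:chord}
Let $(R,B)$ represent $\sigma$ and let $h\in\RR$. A point $x\in\Qh$ is a \textbf{stop} at height $h$ if $x=\pm\infty$, or $x$ is red and $R(x)\ge h$, or $x$ is blue and $B(x)\le h$.

We call $\geo ab$ a \textbf{chord} at height $h$ if $a$ and $b$ are stops at height $h$ and $R\le h\le B$ on $(a,b)$. The chord is \textbf{strict} if $R<h<B$ on $(a,b)$. The module $M_{ab}$ is \textbf{$\sigma$-semistable} if $\geo ab$ is a chord at some height.

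We say $\sigma$ satisfies the \textbf{four point condition} if, whenever $\geo ab$ is a chord at height $h$, at most three stops $x$ at height $h$ satisfy $a\le x\le b$.
\end{definition}

These definitions are invariant under the \textbf{symmetry} that reflects the line, exchanges the colors, and replaces $R(x)$, $B(x)$, $h$ with $-B(-x)$, $-R(-x)$, $-h$.

\begin{remark}\label{rmk:compare}
Let $S$ be finite and $\sigma\in\mathcal S(Q)$. Away from real sinks, the definitions above restate \cite[Definitions 2.14, 2.16, 2.19, 2.21]{IR}. Indeed, if $R\le h\le B$ on $(a,b)$, the stops from $a$ to $b$ are the points where the horizontal line at height $h$ meets the modified graph of \cite{IR}. The half-$\delta$ function at an infinite sink is determined by the other data, so we omit it.

At a real sink, the values $R(s)$ and $B(s)$ of \cite{IR} are our $R(s_+)$ and $B(s_-)$. Our $R(s_-)$ and $B(s_+)$ are one-sided limits there. We impose $R\le B$, and test $R\le h\le B$, at $s_-$ and at $s_+$ separately. This is a small departure from the wording of \cite{IR}, and some such change is needed. Suppose $S$ consists of one sink $s$. Then \cite[Definition 2.14]{IR}, read literally, admits both $(\one_{[s,\infty)},\one_{(s,\infty)})$ and $(-\one_{(s,\infty)},-\one_{[s,\infty)})$. Each describes the simple projective with weight one. Our definition keeps only the first. All comparisons with \cite{IR} are made with these conventions.
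\end{remark}

\subsection{Chords}
Fix a pair $(R,B)$. A height is \textbf{regular} if it is not $R(s)$ or $B(s)$ for any real source $s$. All but countably many heights are regular. By (P1), the set
\[
O_h=\{x\in X: R(x)<h<B(x)\}
\]
is open. It contains no stop at height $h$.

\begin{lemma}\label{lem:exist}
Let $h$ be regular and $x\in O_h$. There is exactly one strict chord $\geo ab$ at height $h$ with $a<x<b$. Moreover, $(a,b)$ is the largest interval in $O_h$ containing $x$.
\end{lemma}

\begin{proof}
We construct $b$; the symmetry gives $a$. If $[x,+\infty)\subset O_h$, put $b=+\infty$. If this were a source, $B$ would be eventually constant and $\limsup R\le h<\liminf B$, contrary to (P4). So $b\in\Qh$ is a stop.

Otherwise let $b$ be the least point of $X\setminus O_h$ to the right of $x$. If $b$ were a source, then $B(b)>h$ by (P2) and $R(b)\le h$ by (P4). Regularity would give $b\in O_h$. If $b$ is red, then $B(b)>h$ by (P2), or by (P3) when $b=s_+$, and so $R(b)\ge h$. If $b$ is blue, then $R(b)<h$ by (P2), and so $B(b)\le h$. Thus $b$ is a stop. Uniqueness holds because $O_h$ contains no stop.
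\end{proof}

\begin{lemma}\label{lem:heights}
If a chord at height $h$ crosses a chord at height $k$, then $h=k$ and the two chords are not both strict.
\end{lemma}

\begin{proof}
Let the chords be $\geo ab$ at height $h$ and $\geo cd$ at height $k$, with $a<c$. In case (1) of Lemma~\ref{lem:cross}, according to the color of $b$ and $c$,
\[
k\le R(c)\le h\le R(b)\le k\qquad\text{or}\qquad k\ge B(c)\ge h\ge B(b)\ge k.
\]
In case (2), let $x$ be the red point and $y$ the blue point among $c,d$. Then
\[
k\le R(x)\le h\le B(y)\le k.
\]
So $h=k$. If $\geo ab$ were strict, the second inequality in each chain would be strict, which is impossible.
\end{proof}

\section{Measured Laminations and Extended Stability Conditions}\label{sec:laminations}

We first list identities that allow a measure and a stability condition to determine each other. We then construct each from the other so that these identities hold.

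\subsection{Measured laminations and matching}

\begin{definition}[see \cite{T} and {\cite[Section 2.2]{MS}}]
A \textbf{lamination} is a closed subset of $\Geo$ no two members of which cross. Its members are its \textbf{leaves}. It is \textbf{maximal} if every other geodesic crosses a leaf. A \textbf{measured lamination} is a locally finite positive Borel measure on $\Geo$, possibly zero, whose support is a lamination. They form the set $\ML$.
\end{definition}

The measured laminations of \cite[Definition 4.1]{IR} are the members of $\ML$ with finite mass and maximal support.

\begin{notation}
For a compact interval $J\subset X$ and a pair $(R,B)$, put
\[
\rho(J)=\max_JR,\qquad \beta(J)=\min_JB,\qquad C(J)=\{\geo ab: J\subset(a,b)\}.
\]
The extrema are attained by (P1). For a real sink $s$, put $e_s=\geo{s_-}{s_+}$. These are the only geodesics $\geo ab$ with $(a,b)=\emptyset$. We write $t^+=\max(t,0)$.

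A \textbf{segment} is an interval $[u,v]$ with $u<v$, where $u$ is ordinary or of the form $s_+$, and $v$ is ordinary or of the form $s_-$. A segment either lies in one piece, and is then called red or blue, or it contains segments of both colors, and is then called \textbf{mixed}. By (P5), $\rho(J)$ is finite if $J$ is red or mixed, and $\beta(J)$ is finite if $J$ is blue or mixed.
\end{notation}

\begin{definition}
A Borel measure $\mu$ on $\Geo$ \textbf{matches} $(R,B)$ if the following hold.
\begin{enumerate}
\item[(M1)] For every mixed segment $J$, we have $\mu(C(J))=(\beta(J)-\rho(J))^+$.
\item[(M2)] For segments $J\subset J'$ in one piece,
\[
\mu(C(J)\setminus C(J'))=\begin{cases}\rho(J')-\rho(J)&\text{if the piece is red}\\ \beta(J)-\beta(J')&\text{if the piece is blue.}\end{cases}
\]
\item[(M3)] For every real sink $s$, we have $\mu(\{e_s\})=(R(s_+)-B(s_-))^+$.
\end{enumerate}
\end{definition}

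All the right-hand sides are finite. The next argument is like the recovery of a persistence measure from ranks in \cite{CSGO}.

\begin{lemma}\label{lem:unique measure}
At most one measure matches a given pair.
\end{lemma}

\begin{proof}
Condition (M3) determines the mass of each $e_s$. Fix a countable dense set of ordinary points. Using segments with endpoints in this set, form the countably many sets
\[
E=C(J_1)\ \ (J_1\text{ mixed}),\qquad E=C(J_1)\setminus C(J_2)\ \ (J_1\subset J_2\text{ in one piece}).
\]
These cover every $\geo ab$ other than the $e_s$. To see this, suppose by symmetry that $(a,b)$ contains a red segment $J_1$. If $b$ is in the same piece as $J_1$, choose $J_2$ containing $b$. Otherwise $b$ lies beyond the source that ends this piece, and $(a,b)$ contains a mixed segment.

Fix one such $E$. It has finite measure. The sets $E\cap C(J)$, for segments $J\supset J_1$, include $E$ and are closed under finite intersections. They generate the Borel sets of $E$, since $C([u,v])$ is given by $a<u$ and $b>v$. In the first case $E\cap C(J)=C(J)$, whose measure is given by (M1). In the second case
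\[
E\cap C(J)=C(J)\setminus C(J\cup J_2).
\]
Its measure is given by (M2) if $J$ lies in one piece, and by two uses of (M1) if $J$ is mixed. By Dynkin's theorem the measure is determined on $E$.
\end{proof}

\begin{lemma}\label{lem:unique pair}
If $\mu$ matches both $(R,B)$ and $(R',B')$, then the two pairs differ by a constant.
\end{lemma}

\begin{proof}
Any two segments in a red piece are contained in a third. By (M2), $\rho(J)-\rho'(J)$ is therefore a constant $\kappa$ for all segments $J$ in that piece. By upper semicontinuity, $R(x)$ is the infimum of $\rho(J)$ over those $J$ that contain $x$. So $R=R'+\kappa$ on the piece. Likewise $B$ and $B'$ differ by a constant on each blue piece.

Consider a red piece and a blue piece that are adjacent at $s\in S$, with constants $\kappa_r$ and $\kappa_b$. Let $J$ be a segment with an endpoint in each. By (P2)--(P4), $\rho(J)$ is the supremum of $R$ over the red points of $J$, and $\beta(J)$ is the infimum of $B$ over the blue points. Hence
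\[
\beta(J)-\rho(J)=\beta'(J)-\rho'(J)+\kappa_b-\kappa_r.
\]
If $\mu(C(J))>0$ for some such $J$, then (M1) gives $\kappa_r=\kappa_b$. Otherwise $\beta(J)\le\rho(J)$ for all such $J$, for both pairs. We shrink $J$ and use semicontinuity.
\begin{itemize}
\item If $s$ is a source, we get $B(s)\le R(s)$. So $R(s)=B(s)$ is finite, and likewise $R'(s)=B'(s)$. By (P4), $R(s)=R'(s)+\kappa_r$ and $B(s)=B'(s)+\kappa_b$. Thus $\kappa_r=\kappa_b$.
\item If $s$ is a sink, we get $B(s_-)\le R(s_+)$, so both values are finite. The same holds for the other pair. By (M3), $R(s_+)-B(s_-)=R'(s_+)-B'(s_-)$. Thus $\kappa_r=\kappa_b$.
\end{itemize}
So all pieces have the same constant. Finally, by (P2) and (P4), a pair is determined by the values of $R$ on red pieces and of $B$ on blue pieces.
\end{proof}

\subsection{From stability conditions to measures}

\begin{definition}
Let $(R,B)$ represent $\sigma\in\Se(Q)$. For a Borel set $E\subset\Geo$, put
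\begin{equation}\label{eq:mu}
\mu_\sigma(E)=\int_\RR\#\{\ell\in E:\ell\text{ is a strict chord at height }h\}\dd h.
\end{equation}
\end{definition}

This does not depend on the representative. Counting along level sets in this way goes back to Banach's indicatrix; compare \cite{J} and \cite[Section 1.2]{IR}.

\begin{proposition}\label{prop:forward}
The formula \eqref{eq:mu} defines a measured lamination that matches $(R,B)$.
\end{proposition}

\begin{proof}
Let $J$ be a compact interval and $h$ a regular height. By Lemma~\ref{lem:exist},
\begin{equation}\label{eq:cover}
\#\{\text{strict chords at height $h$ in }C(J)\}=\begin{cases}1&\rho(J)<h<\beta(J)\\0&\text{otherwise.}\end{cases}
\end{equation}
Also, $e_s$ is a strict chord at height $h$ exactly when $B(s_-)\le h\le R(s_+)$.

\textbf{Measurability.}
Let $x_1,x_2,\dots$ be a dense sequence of ordinary points. For regular $h\in(R(x_i),B(x_i))$, let $\ell_i(h)$ be the strict chord at height $h$ in $C(\{x_i\})$. By \eqref{eq:cover}, its endpoints are Borel functions of $h$. Every strict chord at a regular height, other than the $e_s$, is some $\ell_i(h)$, and we may count it at the least such $i$. So the integrand in \eqref{eq:mu} is Borel, and $\mu_\sigma$ is a measure by monotone convergence.

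\textbf{Matching.}
Conditions (M1) and (M3) follow at once. For $J\subset J'$ in a red piece, we have $\rho(J)\le\rho(J')\le\beta(J')=\beta(J)$. So \eqref{eq:cover} gives (M2). The blue case is symmetric.

\textbf{Support.}
By Lemma~\ref{lem:heights}, no two strict chords cross. The support of $\mu_\sigma$ lies in the closure of the set of strict chords. Since crossing is an open condition, the support is a lamination.

\textbf{Local finiteness.}
Let $\eta>0$. By (P5) there is a finite set $P$ of ordinary points that meets every open arc of length $\eta$, such that $R$ is finite at its red points and $B$ is finite at its blue points. Call a geodesic \emph{long} if both of its sides meet $P$. It suffices to show that the long geodesics have finite measure. Put $K=[\min P,\max P]$.

Suppose $h<\beta(K)$, and $h<R(p)$ for every red $p\in P$. This holds for all sufficiently negative $h$. Let $\ell=\geo ab$ be a long strict chord at height $h$. The interval $(a,b)$ contains no red point of $P$, but $D_\ell$ meets $P$. By \eqref{eq:sides}, either $a$ is blue and $a>\min P$, or $b$ is blue and $b<\max P$. Since $K$ contains no blue stop, we have $a>\max P$ in the first case and $b<\min P$ in the second. Either way $P\subset D_\ell$, a contradiction. With the symmetry, this shows that long strict chords occur only in a bounded range of heights.

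Let $P'$ be the finite set consisting of $P$ and the points of $K$ that are not ordinary. We claim that $[a,b]$ meets $P'$ whenever $\geo ab$ is long. If $[a,b]$ misses $P$, then \eqref{eq:sides} shows that $[a,b]\subset K$ and that $a,b$ have different colors. So $[a,b]$ contains a point of $K$ that is not ordinary, which proves the claim. Strict chords join consecutive stops, so each point of $P'$ lies in $[a,b]$ for at most two strict chords at a given height. Thus there are at most $2|P'|$ long strict chords at each height, and the integral is finite.
\end{proof}

\subsection{From measures to stability conditions}
Put $\epsilon(x)=1$ if $x$ is red and $\epsilon(x)=0$ if $x$ is blue.

\begin{definition}
The \textbf{elementary pair} of $\ell=\geo ab$ is
\[
(R_\ell(x),B_\ell(x))=\begin{cases}(\epsilon(a),\epsilon(a))&x\le a\\ (0,1)&a<x<b\\ (\epsilon(b),\epsilon(b))&x\ge b.\end{cases}
\]
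\end{definition}

The sets $\{R_\ell=0\}$ and $\{B_\ell=1\}$ are open. The function $R_\ell$ changes only at red endpoints of $\ell$, and $B_\ell$ only at blue endpoints. Since no endpoint is a source, $(R_\ell,B_\ell)$ is a pair. By \eqref{eq:sides}, a red point $x\in X$ has $R_\ell(x)=0$ exactly when $x\in D_\ell$, and a blue point $x\in X$ has $B_\ell(x)=1$ exactly when $x\in U_\ell$.

For a compact interval $J=[u,v]$ we have
\begin{equation}\label{eq:extrema}
\begin{aligned}
\max_JR_\ell=1&\iff(a\text{ is red and }a\ge u)\text{ or }(b\text{ is red and }b\le v),\\
\min_JB_\ell=0&\iff(a\text{ is blue and }a\ge u)\text{ or }(b\text{ is blue and }b\le v).
\end{aligned}
\end{equation}
Say that $\ell$ \textbf{splits} $J$ if both of its endpoints lie in $J$ and they have different colors. From \eqref{eq:extrema},
\begin{equation}\label{eq:delta}
\min_JB_\ell-\max_JR_\ell=\begin{cases}1&\ell\in C(J)\\-1&\ell\text{ splits }J\\0&\text{otherwise.}\end{cases}
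\end{equation}
By Lemma~\ref{lem:cross}, a geodesic that splits $J$ crosses every member of $C(J)$.

The next lemma is what allows us to exchange extrema and integrals.

\begin{lemma}\label{lem:common}
Let $L$ be a lamination and let $J=[u,v]$ be a segment that no leaf splits. Then there are $x,y\in J$ such that $R_\ell(x)=\max_JR_\ell$ and $B_\ell(y)=\min_JB_\ell$ for every $\ell\in L$.
\end{lemma}

\begin{proof}
By symmetry it suffices to find $x$. Put
\[
A=\{b_0\in J: b_0\text{ is red and }\geo{a_0}{b_0}\in L\text{ for some }a_0<u\},\qquad x=\sup(A\cup\{u\}).
\]
Let $\ell=\geo ab\in L$. We show that $R_\ell(x)=1$ in both cases of the first line of \eqref{eq:extrema}.

Suppose $a$ is red and $a\ge u$. If $x\le a$, then $R_\ell(x)=1$. If $x>a$, there is a leaf $\ell_0=\geo{a_0}{b_0}$ with $b_0$ red and $a_0<u\le a<b_0\le x$. Then $a\in D_{\ell_0}$, so $b\notin U_{\ell_0}$. By \eqref{eq:sides}, $b$ is red and $b\le b_0\le x$. Hence $R_\ell(x)=1$.

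Suppose $b$ is red and $b\le v$. If $a\ge u$, then $a$ is red because $\ell$ does not split $J$, and the previous case applies. If $a<u$, then either $b<u$ or $b\in A$. So $b\le x$ and $R_\ell(x)=1$.
\end{proof}

\begin{definition}
Put $n_\ell=1$ if $U_\ell$ is at least as long as $D_\ell$, and $n_\ell=0$ otherwise. For $\mu\in\ML$ and $x\in X$, put
\begin{equation}\label{eq:inverse}
R_\mu(x)=\int_\Geo(R_\ell(x)-n_\ell)\dd\mu(\ell),\qquad B_\mu(x)=\int_\Geo(B_\ell(x)-n_\ell)\dd\mu(\ell).
\end{equation}
\end{definition}

A similar superposition of elementary terms gives the infinitesimal earthquake of a bounded lamination \cite{G}. For the rest of this subsection we fix $\mu\in\ML$, and write $L=\supp\mu$ and $(R,B)=(R_\mu,B_\mu)$.

\begin{lemma}\label{lem:is pair}
The integrals \eqref{eq:inverse} define a pair. If no leaf splits the segment $J$, then
\begin{equation}\label{eq:exchange}
\rho(J)=\int\Big(\max_JR_\ell-n_\ell\Big)\dd\mu,\qquad \beta(J)=\int\Big(\min_JB_\ell-n_\ell\Big)\dd\mu.
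\end{equation}
\end{lemma}

\begin{proof}
We treat $R$. The argument for $B$ is symmetric, with $U_\ell$ and $D_\ell$ exchanged.

Let $J$ be any segment. Choose segments $J_-$ to its left and $J_+$ to its right, each lying in one piece. If $\max_JR_\ell>n_\ell$, then $D_\ell$ is the longer side, and $U_\ell$ contains $J_-$ or $J_+$ by \eqref{eq:sides} and \eqref{eq:extrema}. Such $\ell$ form a relatively compact set. So the functions $\ell\mapsto R_\ell(x)-n_\ell$, for $x\in J$, have a common integrable upper bound. Hence $R$ is well defined with values in $[-\infty,\infty)$, and it is upper semicontinuous by Fatou's lemma. The inequality $R\le B$ and properties (P2) and (P3) pass to the integrals. Lemma~\ref{lem:common} gives \eqref{eq:exchange}.

Now let $J$ be red, so that no leaf splits it. If $\max_JR_\ell<n_\ell$, then $J\subset D_\ell$ and $U_\ell$ is at least as long as $D_\ell$. Such $\ell$ also form a relatively compact set. By \eqref{eq:exchange}, $\rho(J)$ is finite. This is (P5).

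Finally, let $u$ be an ordinary point in a red piece that ends at the source $s$. Apply monotone convergence to \eqref{eq:exchange} for $J=[u,v]$, as $v\uparrow s$. This gives
\[
\sup_{[u,s)}R=\int\Big(\sup_{[u,s)}R_\ell-n_\ell\Big)\dd\mu.
\]
If $s$ is real, each $R_\ell$ is constant near $s$, so the right side is at least $R(s)$. Since $u$ is arbitrary and $R$ is upper semicontinuous, $\limsup_{x\uparrow s}R(x)=R(s)$. If $s=+\infty$, then $\sup_{[u,s)}R_\ell=B_\ell(u)$, so the right side is the constant value of $B$ on the piece. This proves (P4).
\end{proof}

\begin{lemma}\label{lem:is chord}
A geodesic that crosses no leaf of $L$ is a chord of $(R,B)$.
\end{lemma}

\begin{proof}
Let the geodesic be $\gamma=\geo cd$ and let $\ell=\geo ab\in L$. Put $h_\ell=1$ if neither $c$ nor $d$ lies in $D_\ell$. Otherwise neither lies in $U_\ell$, and we put $h_\ell=0$.

We claim that $\gamma$ is a chord of $(R_\ell,B_\ell)$ at height $h_\ell$. By symmetry assume $h_\ell=1$. A red endpoint of $\gamma$ in $X$ is not in $D_\ell$, so $R_\ell=1$ there and it is a stop. Every blue point is a stop at height $1$. Suppose $B_\ell(x)=0$ for some $x\in(c,d)$. Then either $a$ is blue and $c<x\le a$, or $b$ is blue and $b\le x<d$. This puts $c$ or $d$ in $D_\ell$, a contradiction. So $R_\ell\le1\le B_\ell$ on $(c,d)$, which proves the claim.

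If $h_\ell\ne n_\ell$, then both $c$ and $d$ lie in the closure of a shortest side of $\ell$. Such $\ell$ form a relatively compact set. So $h=\int_L(h_\ell-n_\ell)\dd\mu$ is a real number. Subtract $n_\ell$ from the inequalities in the claim and integrate. This shows that $\gamma$ is a chord of $(R,B)$ at height $h$.
\end{proof}

\begin{proposition}\label{prop:backward}
The measure $\mu$ matches $(R_\mu,B_\mu)$.
\end{proposition}

\begin{proof}
(M1). Let $J$ be mixed, so that $\rho(J)$ and $\beta(J)$ are finite. If no leaf splits $J$, then \eqref{eq:delta} and \eqref{eq:exchange} give $\beta(J)-\rho(J)=\mu(C(J))$. Suppose a leaf splits $J$, with red endpoint $x$ and blue endpoint $y$. It crosses every member of $C(J)$, so $\mu(C(J))=0$. By Lemma~\ref{lem:is chord} it is a chord at some height $h$. Hence
\[
\beta(J)\le B(y)\le h\le R(x)\le\rho(J),
\]
and both sides of (M1) vanish.

(M2). Let $J\subset J'$ lie in a red piece. Each $B_\ell$ is constant on $J'$. By \eqref{eq:delta}, $\max_{J'}R_\ell-\max_JR_\ell$ is the indicator function of $C(J)\setminus C(J')$. Now integrate and use \eqref{eq:exchange}. The blue case is symmetric.

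(M3). Let $I=[s_-,s_+]$. By (P3), $\max_IR_\ell=R_\ell(s_+)$ and $\min_IB_\ell=B_\ell(s_-)$. Both $R_\ell(s_+)-n_\ell$ and $n_\ell-B_\ell(s_-)$ have integrable positive part. So we may add their integrals, and \eqref{eq:delta} gives
\[
R(s_+)-B(s_-)=\mu(\{e_s\})-\mu(C(I))\quad\text{in }[-\infty,\infty).
\]
Since $e_s$ crosses every member of $C(I)$, at most one term on the right is nonzero. Taking positive parts gives (M3).
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:main}
Let $Q$ be any continuous quiver of type $\mathbb{A}$. The map $\sigma\mapsto\mu_\sigma$ is a bijection $\Se(Q)\to\ML$. Its inverse sends $\mu$ to the class of $(R_\mu,B_\mu)$. An admissible module $M_{ab}$ is $\sigma$-semistable if and only if $\geo ab$ crosses no leaf of $\mu_\sigma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:forward}, $\mu_\sigma$ lies in $\ML$ and matches the representatives of $\sigma$.

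\textbf{Injectivity.} This follows from Lemma~\ref{lem:unique pair}.

\textbf{Surjectivity.} Let $\mu\in\ML$ and let $\sigma$ be the class of $(R_\mu,B_\mu)$. By Propositions~\ref{prop:forward} and~\ref{prop:backward}, both $\mu_\sigma$ and $\mu$ match this pair. By Lemma~\ref{lem:unique measure} they are equal.

\textbf{Semistability.} If $\geo ab$ crosses no leaf, it is a chord by Lemma~\ref{lem:is chord}. Conversely, let $\geo ab$ be a chord at height $h$, and let $W$ be the open set of geodesics that cross it. By Lemma~\ref{lem:heights}, $W$ contains no chord at a height other than $h$. So $\mu_\sigma(W)=0$, and $W$ contains no leaf.
\end{proof}

\begin{theorem}\label{thm:mass}
Let $\sigma\in\Se(Q)$. Then $\mu_\sigma$ is finite if and only if $\sigma\in\mathcal S(Q)$.
\end{theorem}

\begin{proof}
$\boldsymbol\Rightarrow$\textbf{.} Each $R_\ell$ and $B_\ell$ takes values in $\{0,1\}$ and has variation at most $2$. So for finite $\mu$ the functions \eqref{eq:inverse} are real valued and of bounded variation.

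$\boldsymbol\Leftarrow$\textbf{.} Let $x_1<\dots<x_n$ be ordinary points, and put $J_i=[x_{i-1},x_i]$. Then $\bigcup_iC(\{x_i\})$ is the union of $C(\{x_1\})$ and the sets $C(\{x_i\})\setminus C(J_i)$ for $i\ge2$. By \eqref{eq:cover} its measure is at most
\[
B(x_1)-R(x_1)+\sum_{i=2}^n\big(\rho(J_i)-R(x_i)+B(x_i)-\beta(J_i)\big).
\]
This is at most $\sup(B-R)+\var R+\var B$. Let the finite sets increase to a dense set. The same bound then holds for the set of all geodesics other than the $e_s$. Finally, by (M3), (P1), and (P3),
\[
\sum_s\mu_\sigma(\{e_s\})\le\sum_s\big(R(s_+)-R(s_-)\big)\le\var R.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fpc}
Let $\sigma\in\Se(Q)$ and $L=\supp\mu_\sigma$. The following are equivalent.
\begin{enumerate}
\item $\sigma$ satisfies the four point condition.
\item No two chords of $\sigma$ cross.
\item $L$ is maximal.
\end{enumerate}
When they hold, $M_{ab}\mapsto\geo ab$ is a bijection from the $\sigma$-semistable admissible modules to $L$.
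\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. Suppose the chords $\geo ab$ and $\geo cd$ cross, with $a<c$. By Lemma~\ref{lem:heights} they have the same height. Then $\geo a{\max(b,d)}$ is a chord with four stops. Conversely, suppose a chord has four stops. Any two of them are joined by a chord, and two of these six chords cross.

$(3)\Rightarrow(2)$. By Theorem~\ref{thm:main} and maximality, the chords are exactly the leaves. This also proves the last assertion.

$(2)\Rightarrow(3)$. Suppose $\gamma\notin L$ crosses no leaf. Let $A$ be a side of $\gamma$. Each leaf with both endpoints in $\overline A$ bounds an open subarc of $A$, and any two of these subarcs are nested or disjoint. If they covered $A$, then each compact subarc of $A$ would lie in one of them, by compactness and connectedness. Then $\gamma$ would be a limit of leaves, which is impossible since $L$ is closed. So some $p\in A$ lies in none of them. Choose $q$ in the other side in the same way.

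Every leaf has both endpoints in the closure of one side of $\gamma$. Hence the geodesic joining $p$ and $q$ crosses no leaf. It does cross $\gamma$. Both are chords by Theorem~\ref{thm:main}, contrary to (2).
\end{proof}

\begin{corollary}[to Theorems~\ref{thm:main}, \ref{thm:mass}, and~\ref{thm:fpc}]\label{cor:tilting}
Let $Q$ and $Q'$ be any continuous quivers of type $\mathbb{A}$. There are bijections $\phi$ between their admissible modules and $\Psi:\Se(Q)\to\Se(Q')$ such that $M$ is $\sigma$-semistable if and only if $\phi(M)$ is $\Psi(\sigma)$-semistable. Both $\Psi$ and $\Psi^{-1}$ preserve bounded variation and the four point condition.
\end{corollary}

\begin{proof}
Let $\phi(M)$ be the module with the same geodesic as $M$, and define $\Psi$ by $\mu_{\Psi(\sigma)}=\mu_\sigma$.
\end{proof}

\section{Bounded and Periodic Stability Conditions}\label{sec:applications}

In this section we use the upper half-plane model of $\hyper$.

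\subsection{Universal Teichm\"uller space}\label{sec:bounded}
Let $Q$ have the straight descending orientation, so $S=\emptyset$ and $\RR$ is red. Identify $\Qh=\{-\infty\}\cup\RR$ with $\partial\hyper$ by the identity on $\RR$. Then $B$ is the constant $\sup R$. An extended stability condition is thus an upper semicontinuous function $R:\RR\to[-\infty,\infty)$, taken up to a constant, which is finite on a dense set and satisfies $\limsup_{x\to+\infty}R(x)=\sup R$.

\begin{remark}\label{rmk:examples}
The function $R(x)=\log|x|$ gives the concentric semicircles $\geo{-e^h}{e^h}$ with measure $\mathrm dh$. By \eqref{eq:inverse}, the Farey tessellation with unit weights is given by $R(x)=\lfloor x\rfloor-N(x)$, where $N(x)$ is the number of bounded open Farey intervals containing $x$. This function is $-\infty$ at every irrational number.
\end{remark}

The \textbf{Thurston norm} $\|\mu\|_\Th$ is the supremum, over geodesic arcs of length one, of the measure of the geodesics that meet the arc transversally. We call $\mu$ \textbf{bounded} if this norm is finite. Put
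\[
\|\sigma\|=\sup_{x\in\RR,\ t>0}\big|\rho([x,x+t])-\rho([x-t,x])\big|.
\]

\begin{theorem}\label{thm:bounded}
There is a universal constant $C$ such that $C^{-1}\|\sigma\|\le\|\mu_\sigma\|_\Th\le C\|\sigma\|$ for all $\sigma\in\Se(Q)$.
\end{theorem}

\begin{proof}
Write $\mu=\mu_\sigma$. An \emph{affine map} means an isometry $z\mapsto tz+x$, with $t>0$ and $x\in\RR$.

Let $J=[x-t,x+t]$, with halves $J_-$ and $J_+$. Since $\rho(J)=\max_\pm\rho(J_\pm)$, condition (M2) gives
\[
|\rho(J_+)-\rho(J_-)|=\max_\pm\mu\big(C(J_\pm)\setminus C(J)\big).
\]
The two sets on the right are affine images of the relatively compact sets
\[
\{\geo ab:-1\le a<0,\ b>1\},\qquad\{\geo ab:a<-1,\ 0<b\le1\}.
\]
The geodesics that cross the interior of a given unit arc transversally form an open set, and such sets cover $\Geo$. A fixed finite number $N_1$ of them cover the two sets above. Hence $\|\sigma\|\le N_1\|\mu\|_\Th$.

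For the other inequality, let $W(p,t)$ be the open set of geodesics with one endpoint in $(p-t,p+t)$ and the other outside $J=[p-2t,p+2t]$. Divide $J$ into four intervals of length $t$, and let $J_1$ and $J_4$ be the outer two. Then
\[
W(p,t)\subset\big(C(J_1)\setminus C(J)\big)\cup\big(C(J_4)\setminus C(J)\big).
\]
We have $\rho(J)-\rho(J_i)\le3\|\sigma\|$ for $i=1,4$. By (M2), $\mu(W(p,t))\le6\|\sigma\|$.

The sets $W(p,t)$ cover $\Geo$ and are permuted by affine maps. A fixed finite number $N_2$ of them cover the compact set of geodesics that meet the closed unit ball about $i$. Every unit arc lies in an affine image of this ball. Hence $\|\mu\|_\Th\le6N_2\|\sigma\|$.
\end{proof}

Universal Teichm\"uller space is the set of quasisymmetric homeomorphisms of $\partial\hyper$, up to composition on the left with M\"obius transformations. We use the earthquake theorem in the following form.

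\begin{theorem}[from \cite{T,GHL,Sa}; see {\cite[Section 1]{MS}}]\label{thm:earthquake}
Every bounded measured lamination is the measure of a left earthquake of $\hyper$. Taking the boundary map of this earthquake gives a bijection from bounded measured laminations to universal Teichm\"uller space.
\end{theorem}

\begin{corollary}[to Theorems~\ref{thm:main}, \ref{thm:bounded}, and~\ref{thm:earthquake}]\label{cor:teich}
Sending $\sigma$ to the boundary map of the left earthquake along $\mu_\sigma$ is a bijection from $\{\sigma\in\Se(Q):\|\sigma\|<\infty\}$ to universal Teichm\"uller space.\qed
\end{corollary}

\subsection{The annulus and the punctured disk}
A continuous quiver on the circle, in the sense of Hanson and Rock \cite{HR}, is a quotient $Q/\ZZ$. Here $Q$ is a continuous quiver of type $\mathbb{A}$ that is invariant under $T:x\mapsto x+1$. The string modules of $Q/\ZZ$ are the push-downs of the interval modules of $Q$ with bounded support. As usual, a measured lamination of a hyperbolic surface $\hyper/\Gamma$ is a $\Gamma$-invariant member of $\ML$.

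First suppose $S\ne\emptyset$, so that $Q$ has infinitely many sinks and sources. An \textbf{extended stability condition on $Q/\ZZ$} is a $T$-invariant member of $\Se(Q)$. That is, for some $c\in\RR$,
\[
R(x+1)=R(x)+c\qquad\text{and}\qquad B(x+1)=B(x)+c.
\]

\begin{theorem}\label{thm:annulus}
Let $S\ne\emptyset$ and $\lambda>1$. For a suitable identification of $\Qh$ with $\partial\hyper$, the map $\sigma\mapsto\mu_\sigma$ is a bijection from the extended stability conditions on $Q/\ZZ$ to the measured laminations of the annulus $\hyper/\langle z\mapsto\lambda z\rangle$.
\end{theorem}

\begin{proof}
Let $x\in X$ be red. The red points of $[x,x+1)$ are order isomorphic to $[1,\lambda)$. Extend such an isomorphism equivariantly to an increasing bijection from the red points of $X$ to $(0,\infty)$. In the same way, choose an equivariant decreasing bijection from the blue points of $X$ to $(-\infty,0)$. Send $-\infty$ to $0$ and $+\infty$ to $\infty$.

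This identification has the required circular order, and it turns $T$ into $z\mapsto\lambda z$. Translating a pair translates its strict chords. So the bijection of Theorem~\ref{thm:main} commutes with $T$, and it restricts to a bijection between fixed points.
\end{proof}

Now suppose $S=\emptyset$, so that $Q/\ZZ$ is cyclically oriented. By symmetry we take $Q$ to be straight descending. The circle has no source at infinity, so we do not impose (P4).

\begin{definition}
An \textbf{extended stability condition on the oriented circle} is an upper semicontinuous function $R:\RR\to[-\infty,\infty)$, taken up to a constant, which is finite on a dense set and satisfies $R(x+1)=R(x)+c$ for some $c\in\RR$. For real $a<b$, the string module given by $(a,b]$ is \textbf{semistable} if $\min(R(a),R(b))\ge\sup_{(a,b)}R$.

The \textbf{punctured disk} is $\hyper/\langle z\mapsto z+1\rangle$. The \textbf{mass at the puncture} of a measured lamination on it is the measure of the vertical geodesics with real endpoint in $(0,1]$. A \textbf{tagged measured lamination} is a measured lamination together with a choice of sign if its mass at the puncture is positive.
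\end{definition}

The sign is the familiar one from the finite case \cite{FG,FST}.

\begin{theorem}\label{thm:punctured}
The extended stability conditions on the oriented circle are in bijection with the tagged measured laminations of the punctured disk. The mass at the puncture is $|c|$, and the tag is the sign of $c$. The string module given by $(a,b]$ is semistable if and only if $\geo ab$ crosses no leaf of the lamination in $\hyper$.
\end{theorem}

\begin{proof}
If $c\ge0$, then $\limsup_{x\to+\infty}R=\sup R$. If $c<0$, then $\limsup_{x\to+\infty}R=-\infty$. By the description in Section~\ref{sec:bounded}, the conditions with $c\ge0$ are therefore exactly the $T$-invariant members of $\Se(Q)$. The two notions of semistability agree on them. By Theorem~\ref{thm:main} and equivariance, these conditions are in bijection with the measured laminations of the punctured disk, and the last assertion holds for them.

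Let $c\ge0$ and put $m=\max_{(-\infty,0]}R=\rho([-1,0])$. Then $\max_{(-\infty,1]}R=m+c$. The geodesic $\geo{-\infty}b$ is a strict chord at height $h$ exactly when $b$ is the least point with $R(b)\ge h$. There is such a point in $(0,1]$ exactly when $m<h\le m+c$. By \eqref{eq:mu}, the mass at the puncture is $c$. So $c=0$ gives the laminations with no mass at the puncture. The conditions with $c>0$ give all the others, and we tag them $+$.

The reflection $R(x)\mapsto R(-x)$ exchanges $c<0$ with $c>0$, and it exchanges semistability of $(a,b]$ with that of $(-b,-a]$. The isometry $z\mapsto-\bar z$ permutes the measured laminations of the punctured disk and preserves the mass at the puncture. For $c<0$, reflect $R$, take its measured lamination, apply this isometry, and tag the result $-$. This gives the remaining part of the bijection, with the stated properties.
\end{proof}

\section*{Future Work}
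Theorem~\ref{thm:main} is a bijection of sets. Miyachi and \v Sari\'c \cite{MS} found a topology on bounded measured laminations that makes the earthquake map a homeomorphism. Can it be expressed simply in terms of the numbers $\rho(J)$?

The measured laminations of any hyperbolic surface $\hyper/\Gamma$ now correspond to a set of extended stability conditions. For the two cyclic groups above, this set has a description by a quotient quiver. It would be interesting to find one for a general Fuchsian group. It also remains to treat the forked continuous quiver of type $\mathbb{D}$, and to relate Theorem~\ref{thm:punctured} to the categories of \cite{ITD}.

\end{document}
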